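\documentclass{article}
\usepackage{amssymb,amsmath}

\newtheorem{thm}{Theorem}
\newtheorem{prp}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newenvironment{prf}{\begin{trivlist}\item[]{\bf Proof} }{\hfill $\Box$ \end{trivlist}}
\newenvironment{dfn}{\begin{trivlist}\item[]{\bf Definition}\em }{\end{trivlist}}
\newenvironment{rmk}{\begin{trivlist}\item[]{\bf Remark} }{\end{trivlist}}
\newenvironment{exm}{\begin{trivlist}\item[]{\bf Example} }{\end{trivlist}}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}
\newcommand{\dlog}{d\log}

\begin{document}

\title{Type change curves of generalized complex four-manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $X$ be a closed four-manifold with a generalized complex structure that is symplectic at some points and complex at others. The complex points form a curve with multiplicities, the type change curve. We determine all topological types of such curves, with no transversality assumption. After resolution, each connected component is a reduced curve of arithmetic genus one, a negative semi-definite curve satisfying the adjunction formula, or an anticanonical divisor of a rational or ruled surface, and all of these occur. A component not of the first two kinds forces the curve to be connected and $X$ to be diffeomorphic to a rational or ruled surface. The proof rests on a correspondence between non-reduced type change and weak symplectic fillings of certain contact three-manifolds.
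\end{abstract}

\section{Introduction}

A holomorphic Poisson structure on a complex surface is a section of the anticanonical bundle. Locally it can vanish along any curve, but on a compact surface the possibilities are very limited. For instance, a projective surface with a non-zero effective anticanonical divisor is rational or ruled (see Bartocci and Macr\`i~\cite{bm05}). Generalized complex geometry, introduced by Hitchin~\cite{hitchin03} and Gualtieri~\cite{gualtieri11}, includes these surfaces as examples whose type jumps from symplectic to complex. There are other sources of type jumping, such as the generalized twistor spaces of Glover and Sawon~\cite{gs13}, but Bailey~\cite{bailey13} proved that locally it is always governed by a holomorphic Poisson structure. This leaves the global question: along which loci can the type jump on a {\em closed\/} manifold?

In dimension four the locus is a compact complex curve with multiplicities. The structure is called {\em stable\/} if this curve is smooth and reduced, in which case it is a union of tori. Cavalcanti and Gualtieri~\cite{cg07,cg09} found stable structures on manifolds that are neither complex nor symplectic, and many more were found by Torres~\cite{torres12} and by Goto and Hayano~\cite{gh16}. Cavalcanti, Klaasse, and Witte~\cite{ckw20} extended the theory to reduced curves with nodes; see also the recent work of Cavalcanti and Wensink~\cite{cw26} on the stable case.

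In this paper we answer the question in dimension four, allowing arbitrary singularities and multiplicities. After blowing up, each connected component of the curve is described by a weighted graph satisfying the adjunction formula. Our main theorem, Theorem~\ref{main}, has a flexible half and a rigid half. Firstly, any collection of such graphs, each either reduced or negative semi-definite, occurs on a closed connected manifold. This includes curves of every genus and the anticanonical cycles of Gorenstein surface singularities, whenever these have full support. Secondly, any other graph occurs only if it is an anticanonical divisor of a rational or ruled complex surface. It is then the entire type change curve, and the four-manifold is itself rational or ruled. As a consequence, we also determine which of Bailey's local models appear, topologically, on closed four-manifolds.

A neighbourhood of the curve is not given to us as a complex manifold, so we approximate it by a holomorphic Poisson plumbing. In the non-reduced case the boundary of the plumbing carries a contact structure. We show that the plumbing can be completed by any weak filling of this contact structure, and that the complement of the curve always gives such a filling. The main difficulty in the rigid half is that the symplectic form may have residues along the curve, so that its cohomology class does not extend over the manifold. For reduced curves these residues never vanish, and rigidity fails. For the curves in the rigid half we prove that they do vanish, using holomorphic spheres for an almost complex structure that is not known in advance to be tamed.

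Note that we classify the curves, and not all the manifolds containing them. In the flexible half the latter problem is only reduced to one about stable structures and symplectic fillings. We say nothing about higher dimensions.

Several ingredients are due to others. The plumbings are essentially those of Popescu-Pampu~\cite{pp11}, and the symplectic caps are those of Eliashberg~\cite{eliashberg04} and Etnyre~\cite{etnyre04}. Our use of spheres follows McDuff~\cite{mcduff90}. When there are no residues, the rigidity argument is the method of uniruled caps of Li, Mak, and Yasui~\cite{lmy17}.

The paper is organized as follows. Section~2 reviews generalized complex structures in dimension four, and Section~3 collects the symplectic topology we need. In Section~4 we construct the plumbings and relate them to type change curves. We then prove the two halves of the classification and give some consequences.

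\vspace*{3mm}
Conventions: Generalized complex structures may be twisted by a closed three-form $H$. Normal crossings are always simple. Rational and ruled surfaces need not be minimal. Homology and cohomology have real coefficients unless we indicate otherwise.

\section{Generalized complex geometry}

A generalized complex structure is an orthogonal complex structure on $T\oplus T^*$ whose $+i$-eigenbundle is involutive for the $H$-twisted Courant bracket. It is determined by its line bundle of pure spinors~\cite{gualtieri11}. On a four-manifold the type can only change if these spinors are even forms. A local generator $\Phi=\Phi_0+\Phi_2+\Phi_4$ then satisfies
\begin{equation}\label{spinor}
\Phi_2^2=2\Phi_0\Phi_4,\qquad \Phi_2\wedge\bar\Phi_2-\Phi_0\bar\Phi_4-\bar\Phi_0\Phi_4\neq 0.
\end{equation}
Where $\Phi_0\neq 0$ we have $\Phi=\Phi_0e^{B+i\omega}$, and integrability says that $\omega$ is symplectic and $H=-dB$. Involutivity is a closed condition, so it suffices to check it on a dense set. Since $B$ is unconstrained, two structures can be glued along a symplectic region as soon as their forms $\omega$ agree there.

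\begin{exm}
Let $\Omega$ be a meromorphic two-form without zeros on a complex surface, written locally as $dz\wedge dw/f$. Then $fe^{\Omega}=f+dz\wedge dw$ defines a generalized complex structure with $H=0$ and $\omega=\im\Omega$. If $\kappa$ is a K\"ahler form then so does $fe^{\Omega+i\kappa}$, because $(\im\Omega+\kappa)^2=(\im\Omega)^2+\kappa^2>0$. In the second structure $\omega$ is positive on complex lines.
\end{exm}

\begin{thm}[Bailey~\cite{bailey13}]
Near a zero of $\Phi_0$ there are complex coordinates $(z,w)$, a holomorphic function $f$, and a real two-form $B$ such that $e^B(f+dz\wedge dw)$ is a pure spinor for the structure.
\end{thm}

We call such coordinates {\em adapted\/}; in them $\omega=\im(dz\wedge dw/f)$. We assume throughout that $X$ is closed and connected and that $\Phi_0$ vanishes somewhere but not everywhere.

\begin{dfn}
The type change curve of $X$ is the divisor $D=\sum m_iD_i$ defined locally by $f=0$.
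\end{dfn}

Adapted charts need not be holomorphically related. However, they induce the same complex structure on $TX|_D$, since $\Phi_2$ spans the $(2,0)$-forms there, and they give $D$ a well-defined analytic structure (Bailey and Gualtieri~\cite{bg17}).

If $f$ vanishes to order $\mu\geq 2$ at a point, we can blow up that point in an adapted chart. The pure spinor pulls back to a multiple of one of the same form, and the exceptional curve joins the type change curve with multiplicity $\mu-1$. The symplectic manifold $X\setminus D$ is unchanged. By embedded resolution of curves, we may therefore assume that $D$ has normal crossings.

\section{Symplectic fillings and holomorphic spheres}

Let $Y$ be a closed oriented three-manifold, possibly disconnected, with a contact form $\alpha$ satisfying $\alpha\wedge d\alpha>0$.

\begin{dfn}
Let $W$ be a four-manifold with oriented boundary $Y$, carrying a symplectic form $\omega$ near $Y$. The boundary is weakly convex if $\alpha\wedge\omega|_Y>0$. A symplectic manifold $(P,\omega_P)$ has concave boundary $(Y,\alpha)$ if it has a collar $[1,1+\epsilon)\times Y$ on which $\omega_P=d(t\alpha)$.
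\end{dfn}

The next two results are contained in~\cite{eliashberg04,etnyre04}. We recall the proofs in the form we need.

\begin{lem}\label{glue}
Let $W$ and $P$ be as in the definition, and let $\zeta$ be a closed two-form on $P$ with $[\zeta|_Y]=[\omega|_Y]$. Suppose that $T\omega_P+\zeta$ is symplectic for all large $T$. Then for large $T$, $\omega$ extends symplectically over a cylinder followed by $P$, and equals $T\omega_P+\zeta$ outside a small collar of $\partial P$.
\end{lem}

\begin{prf}
Put $\eta=\omega|_Y$. After changing $\zeta$ by an exact form supported in a compact collar, it is the pull back of $\eta$ near $\partial P$. On $[0,T]\times Y$ the form $\eta+d(t\alpha)$ has square $2dt\wedge\alpha\wedge(\eta+t\,d\alpha)>0$. It matches $T\omega_P+\zeta$ at $t=T$, and it matches $\omega$ at $t=0$ by the neighbourhood theorem for hypersurfaces.
\end{prf}

\begin{prp}\label{cap}
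A weakly convex boundary $Y$ can be closed off by a compact connected symplectic manifold $P$ such that $b^+(P)>0$ and $\mathrm{H}^2(P)\rightarrow\mathrm{H}^2(Y)$ is surjective.
\end{prp}

\begin{prf}
Start with a piece of the symplectization of $Y$, and attach Weinstein one-handles to make the upper boundary connected. Attach two-handles along a Legendrian link representing a basis of its first rational homology. Attach one more along a $(2,5)$ torus knot of Thurston-Bennequin number three in a Darboux ball; this creates a class of square two. The upper boundary is now a rational homology sphere, and it has a concave filling by Etnyre and Honda~\cite{eh02}. Let $P$ be the union. Classes in $\mathrm{H}^2(Y)$ extend over the handles, and then over the concave filling. Now apply Lemma~\ref{glue}.
\end{prf}

We will also use the following results.
\begin{itemize}
\item On a closed connected three-manifold other than $S^1\times S^2$, a smooth plane field $\ker\alpha$ with $\alpha\wedge d\alpha\geq 0$ is a $C^0$-limit of positive contact structures (Eliashberg and Thurston~\cite{et98}). So if such an $\alpha$ satisfies $\alpha\wedge\omega>0$, the boundary is weakly convex.
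\item Let $J$ be any almost complex structure on a closed four-manifold, and fix a Hermitian metric. Then $J$-holomorphic curves satisfy positivity of intersections and the adjunction inequality~\cite{mcduff91}. Spheres of bounded area satisfy Gromov compactness~\cite{hummel97}. An embedded $J$-sphere of square zero has a neighbourhood foliated by the nearby $J$-spheres~\cite{hls97}. None of this requires $J$ to be tamed.
\item A closed symplectic four-manifold with $c_1\cdot[\omega]>0$ is rational or ruled; in particular $b^+=1$ (Liu~\cite{liu96}, Ohta and Ono~\cite{oo96}).
\end{itemize}

\section{Type change curves}

\subsection{Anticanonical graphs}

A connected normal crossing divisor $D=\sum m_iD_i$, with all $m_i\geq 1$, has a dual graph. The vertex $D_i$ is weighted by its genus $g_i$, its self-intersection, and its multiplicity. Let $v_i$ be its valence, and write $a_i=m_i-1$ and $A=\sum a_iD_i$.

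\begin{dfn}
A connected weighted graph is anticanonical if $D\cdot D_i=D_i^2+2-2g_i$ for all $i$, or equivalently
\begin{equation}\label{adj}
A\cdot D_i=\chi_i:=2-2g_i-v_i.
\end{equation}
It is reduced if $A=0$. It is big if its intersection matrix is not negative semi-definite.
\end{dfn}

On a big graph the Perron-Frobenius theorem gives a divisor $Z=\sum z_iD_i$ with all $z_i>0$ and all $Z\cdot D_i>0$, and we may take the $z_i$ to be integers.

We call a sphere of valence one a {\em tip\/}. If $m_i=1$, then (\ref{adj}) says that $\sum m_j=2-2g_i$, summed over the edges leaving $D_i$. This proves the following.

\begin{lem}\label{tails}
A reduced anticanonical graph is a single torus or a cycle of spheres. In a non-reduced one, every vertex of multiplicity one is a tip whose neighbour has multiplicity two.
\end{lem}

Such a tip will be called a {\em tail\/}. We can blow up an anticanonical graph at an edge, giving a new sphere with $a=a_i+a_j$, or at a general point of a vertex with $a_i\geq 1$, giving one with $a=a_i-1$. Conversely, we can blow down a $(-1)$-sphere that is a tip, or that has valence two and distinct neighbours. These operations affect neither reducedness nor bigness. The next lemma uses the calculus of twigs from the theory of open surfaces~\cite{fujita82}.

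\begin{lem}\label{normal}
After blowing up and down, a big non-reduced anticanonical graph either has a tip of square zero, or consists of a $(-1)$-sphere of multiplicity two with three tails of negative square.
\end{lem}

\begin{prf}
A {\em twig\/} is a maximal chain of spheres of valence at most two that starts at a tip. Blow down $(-1)$-spheres in twigs for as long as possible.

If a single sphere remains, then (\ref{adj}) shows that it has positive square, and one blow-up makes it a tip of non-negative square. Any tip of non-negative square acquires square zero when we repeatedly blow up its edge. Suppose next that a sphere of valence two has non-negative square. By (\ref{adj}) both neighbours are tails, so its square is zero. Blowing up one of its edges and blowing it down changes the squares of the tails by $-1$ and $+1$. Repeating this gives a tip of square zero.

We may therefore assume that all spheres in twigs have square at most $-2$. The graph is big, so it is not a chain. Along a twig, numbered from the tip, we have $z_{k+1}>2z_k-z_{k-1}$ with $z_0=0$. Hence $z_C>2z_1$ for the vertex $C$ to which the twig is attached. If $t_C$ twigs are attached to $C$, then
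$$0<A\cdot Z=\sum z_i\chi_i\leq\sum_Cz_C\left(2-2g_C-v_C+\tfrac{1}{2}t_C\right),$$
where the last sum is over vertices outside the twigs. A term can only be positive if $g_C=0$ and $v_C=t_C=3$. So the graph is a sphere $C$ with three twigs.

For each twig let $p$ be the absolute value of its determinant. Let $p'$ and $p''$ be the same quantity after deleting the first and the last sphere, respectively. Solving (\ref{adj}) along the twig gives $a_C=pa_1+p'$, and shows that the last sphere has $a=(p''a_C-1)/p$. Equation (\ref{adj}) at $C$ becomes
$$a_C\Big(C^2+\sum\frac{p''}{p}\Big)=-1+\sum\frac{1}{p}.$$
The bracket is positive by bigness. So the three values of $p$ are $(2,2,n)$, $(2,3,3)$, $(2,3,4)$, or $(2,3,5)$. Multiplying by their least common multiple shows that $a_C$ divides $2$. A twig with $p=2$ shows that $a_C$ is odd, so $a_C=1$. Then $a_1=0$ and $p'=1$ for every twig. Thus every twig is a single tail, and $C^2=-1$.
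\end{prf}

\subsection{Poisson plumbings}

Fix an anticanonical graph. For each vertex take a Riemann surface $D_i$ with one marked point for each edge, and a holomorphic line bundle $L_i$ of degree $D_i^2$. Take also a meromorphic section of $K_{D_i}\otimes L_i^{a_i}$ without zeros, whose only poles are at the marked points, with order $m_j$ at an edge leading to $D_j$. Such data exist. If $a_i>0$ we let $L_i$ be an $a_i$-th root of the required bundle, whose degree is correct by (\ref{adj}). If $a_i=0$ we use the one-form $dv$ on a torus or a tail, and a constant multiple of $dv/v$ on a sphere in a cycle.

In terms of a fibre coordinate $z$ the section is $z^{-a_i}\psi$ for a one-form $\psi$. It defines a two-form
$$\Omega_i=z^{-a_i}\dlog z\wedge\psi$$
on the total space of $L_i$. At a marked point put $(a,b)=(a_i,a_j)$. We can choose $z$ and a base coordinate $w$ so that
\begin{equation}\label{monomial}
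\Omega_i=c\,z^{-a}w^{-b}\dlog z\wedge\dlog w
\end{equation}
with $c$ constant. For $a>0$ we rescale $z$ by a function of $w$, and for $a=0$ we take $w$ proportional to $v^{\pm1}$. On a tail we can arrange in addition that $z'=zw^k$, for some integer $k$, extends to a fibre coordinate over the whole $v$-plane.

The constants $c$ at the two ends of an edge can be matched by rescaling the coordinates, or in a cycle by using the same multiple of $dv/v$ on every sphere. We then plumb the bundles together by interchanging base and fibre coordinates.

\begin{dfn}
A Poisson plumbing is a complex surface $N\supset D$ obtained in this way, together with its meromorphic two-form $\Omega$. The divisor of $\Omega$ is $-D$.
\end{dfn}

We specify its boundary as follows. Scale the charts at the nodes so that they contain disjoint closed unit bidiscs, and write $z=e^{-t_1+i\theta_1}$ and $w=e^{-t_2+i\theta_2}$. Give each $L_i$ a Hermitian metric that is standard in these charts. Away from the bidiscs, let $Y_\delta$ be the union of the circle bundles of radius $\delta$.

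Inside a bidisc, let $Y_\delta$ be the preimage of a smooth convex curve in the $(t_1,t_2)$-plane. This curve runs up the line $t_1=-\log\delta$, then along a segment of length $\ell$ on which $t_1+t_2$ is constant, and then back along the line $t_2=-\log\delta$. The shape of the corner is fixed, and it is translated diagonally as $\delta\rightarrow 0$. We take $N$ to be the region enclosed by $Y=Y_\delta$, and we orient $Y$ as the boundary of the {\em complement\/} of $N$.

We measure forms using a metric that is invariant under dilation of the fibres, and is the flat metric in $(t_1,\theta_1,t_2,\theta_2)$ on the bidiscs.

\begin{prp}\label{model}
Let $D$ be a connected component of a type change curve with normal crossings. Then its graph is anticanonical, and a neighbourhood of $D$ can be identified with a Poisson plumbing so that $|\omega-\im\Omega|=O(\delta)|\Omega|$ along $Y_\delta$.
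\end{prp}

\begin{prf}
Identify a neighbourhood of $D_i$ with its normal bundle $L_i$, and let $\epsilon_\delta$ be multiplication by $\delta$. Away from the nodes, an adapted chart with $D_i=\{z=0\}$ gives $\omega=\im(uz^{-a_i}\dlog z\wedge dw)$, where $u$ is a holomorphic unit. By Taylor's theorem,
$$\delta^{a_i}\epsilon_\delta^*\omega=\im(z^{-a_i}\dlog z\wedge\psi)+O(\delta),\qquad\psi=u(0,w)\,dw,$$
where $z$ now denotes the induced fibre coordinate on $L_i$. The limit does not depend on the chart. Contracting it with the radial vector field shows that $z^{-a_i}\psi$ does not either. This section has a pole of order $m_j$ at a node with $D_j$, and counting degrees gives (\ref{adj}).

If $a_i>0$, it follows that the fibre coordinates of different charts have holomorphic ratios, so they make $L_i$ holomorphic. If $a_i=0$, a ratio $g$ only satisfies $\im(\bar\partial\log g\wedge\psi)=0$. In this case we patch the local $\bar\partial$-operators on $L_i$ by a real partition of unity, using a single chart near each node. The new holomorphic fibre coordinates differ from the old ones by factors satisfying the same equation. So in both cases the limit above is $\im\Omega_i$.

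At a node we have $\omega=\im(uz^{-a}w^{-b}\dlog z\wedge\dlog w)$. The changes of coordinates leading to (\ref{monomial}) on the branch $z=0$ multiply $z$ or $w$ by functions of $w$, which we may take to equal $1$ at the origin. They make $u(0,w)$ constant and do not alter $u(z,0)$. Treating both branches, we obtain $u=c+O(|zw|)$.

Now choose the tubular neighbourhoods to be the linear ones in these charts. They fit together to identify a neighbourhood of $D$ with a plumbing. The estimate was proved above outside the bidiscs, and inside them $|zw|=O(\delta)$ along $Y_\delta$.
\end{prf}

\subsection{The contact boundary}

\begin{lem}\label{liouville}
On a non-reduced plumbing with $\ell$ large, there is a one-form $\Lambda$ on $N\setminus D$ with $d\Lambda=\Omega$ such that the Liouville field of $\im\Lambda$ is bounded and crosses $Y_\delta$ towards $D$, with normal component bounded below independently of $\delta$.
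\end{lem}

\begin{prf}
We first choose a real vector field $V_i$ on $L_i$, away from the marked fibres, with $\mathcal{L}_{V_i}\Omega=\Omega$. If $a_i>0$ we take $-1/a_i$ times the radial field. On a tail, where $\Omega=\dlog z'\wedge dv$, we take the generator of $(z',v)\mapsto(e^{-ns}z',e^sv)$ with $n$ large. In both cases $V_i$ crosses the circle bundles inwards, and $\Lambda_i=\iota_{V_i}\Omega$ is a primitive of $\Omega$.

Near a node, let $V_1$ and $V_2$ belong to the branches $z=0$ and $w=0$. Then $V_k=p_k\partial_{t_1}+q_k\partial_{t_2}$, with constants satisfying
$$ap_k+bq_k=1,\qquad p_1,q_2>0,\qquad q_1,p_2\geq 0.$$
Thus $V_2-V_1=\mu(b\,\partial_{t_1}-a\,\partial_{t_2})$ for a real constant $\mu$. It follows that $\Lambda_2-\Lambda_1=\mu\,dG$, where $G=cz^{-a}w^{-b}$. Let $\rho$ be a function of $t_2-t_1$ that rises from $0$ to $1$ along the straight segment, with $|d\rho|=O(1/\ell)$, and put
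$$\Lambda=\Lambda_1+d(\mu\rho G)=(1-\rho)\Lambda_1+\rho\Lambda_2+\mu G\,d\rho.$$
The Liouville field of $\im\Lambda$ is $(1-\rho)V_1+\rho V_2+O(1/\ell)$. The field $V_1$ is positively transverse to $Y_\delta$ up to the end of the segment, and $V_2$ is so from the beginning of the segment onwards. This proves the claim for large $\ell$.
\end{prf}

Thus $\alpha=\im\Lambda|_Y$ is a contact form, and $(N\setminus D,\im\Omega)$ has concave boundary $(Y,\alpha)$. We call $(Y,\ker\alpha)$ the {\em contact boundary\/} of the plumbing.

\begin{thm}\label{correspondence}
\begin{enumerate}
\item Let $N\subset X$ be a sufficiently thin plumbing around a connected component of the type change curve. Then the complement of $N$ has weakly convex boundary. If the component is non-reduced, this holds for the contact boundary of $N$.
\item Conversely, let $N$ be any non-reduced plumbing. Let $W$ be a compact generalized complex manifold that is symplectic near $\partial W$, and whose boundary is the contact boundary of $N$ and is weakly convex. Then the structure extends over $W\cup N$, with type change curve $D$ in $N$.
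\end{enumerate}
\end{thm}

\begin{prf}
(1) Let $V$ be a bounded vector field along $Y_\delta$ that is uniformly transverse and points towards $D$, and put $\alpha=\iota_V\im\Omega|_Y$. Then $\alpha\wedge\im\Omega=\frac{1}{2}\iota_V(\im\Omega)^2$ is bounded below by a constant times $|\Omega|^2$. Proposition~\ref{model} gives $\alpha\wedge\omega>0$ for small $\delta$. In the non-reduced case we take $V$ from Lemma~\ref{liouville}.

In the reduced case we take minus the radial field on the circle bundles, where $\alpha=-\im\psi$ is closed. In a bidisc we take the unit normal $(\cos\beta,\sin\beta)$ of the convex curve. If $s$ is arc length, then
$$\alpha=(\im c)\,ds+(\re c)(\sin\beta\,d\theta_1-\cos\beta\,d\theta_2).$$
Hence $\alpha\wedge d\alpha$ is $(\re c)^2\beta'(s)\geq 0$ times the volume form $-ds\wedge d\theta_1\wedge d\theta_2$. Since $Y$ is a torus bundle, the theorem of Eliashberg and Thurston applies.

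(2) The complex generated by smooth forms and by $\dlog z$ and $\dlog w$ along the branches of $D$ computes $\mathrm{H}^*(N\setminus D,\mathbb{C})$; see~\cite[Section~3.5]{gh78}. Choose a closed two-form $\zeta$ in this complex with $[\im\zeta|_Y]=[\omega|_Y]$. If $f$ is a local equation for $D$, then
$$fe^{T\Omega+\zeta}=f+(Tf\Omega+f\zeta)+\left(Tf\Omega\wedge\zeta+\tfrac{1}{2}f\zeta^2\right)$$
is smooth, because the holomorphic volume form $f\Omega$ annihilates $\dlog z$ and $\dlog w$. The second expression in (\ref{spinor}) is $T^2f\Omega\wedge\overline{f\Omega}+O(T)$. So for large $T$ we obtain a generalized complex structure on $N$ with symplectic form $T\im\Omega+\im\zeta$. Lemma~\ref{glue} glues it to $W$.
\end{prf}

\subsection{Construction}

\begin{thm}\label{flexible}
Any non-empty finite collection of anticanonical graphs, each reduced or negative semi-definite, is realized by the type change curve of a closed connected generalized complex four-manifold with $H=0$.
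\end{thm}

\begin{prf}
For each graph we find a compact piece with $H=0$ and with that type change curve, whose own boundary is weakly convex. Proposition~\ref{cap} then closes off all the pieces with one cap $P$. The closed form $B$ extends to a closed form on $P$, because $\mathrm{H}^2(P)\rightarrow\mathrm{H}^2(Y)$ is surjective. So the closed manifold has $H=0$.

If the graph is a torus, take a plumbing with $D=\mathbb{C}/\mathbb{Z}[i]$ and $\psi=dv$. If it is a cycle, take one with $\psi=i\,dv/v$. The boundary is fibred by tori, lying over the circles of constant $\im v$ or constant $|v|$ respectively, and $\im\Omega$ is non-degenerate on them. So the boundary is weakly convex by the theorem of Eliashberg and Thurston.

If the graph is negative definite, take any plumbing. By Grauert's criterion~\cite{bhpv04}, $D$ is the exceptional curve of a resolution of a normal singularity. It therefore has a strictly pseudoconvex neighbourhood with a K\"ahler form $\kappa$. We use the structure $fe^{\Omega+i\kappa}$ of Section~2, whose symplectic form is positive on the complex tangencies of the boundary.

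Otherwise, the kernel of the intersection matrix is spanned by a primitive divisor $Z$ with positive coefficients. In a plumbing, successively contract all $(-1)$-spheres in $D$, now without preserving normal crossings. Then $K\cdot D_i\geq 0$ for all $i$, while $K\cdot Z=-D\cdot Z=0$. So $K\cdot D_i=0$ for all $i$. Hence $D=kZ$, and $Z$ has the type of one of Kodaira's elliptic fibres~\cite[Section~V.7]{bhpv04}.

Take a relatively minimal projective elliptic fibration over a disc, with coordinate $t$, whose central fibre is non-multiple and of this type. Its canonical bundle is trivial. Let $\Omega$ be a holomorphic volume form divided by $t^k$, and repeat the blow-ups to recover the given graph. We again use $fe^{\Omega+i\kappa}$. The boundary is fibred by symplectic tori, so it is weakly convex.
\end{prf}

\subsection{Rigidity}

In this subsection $D$ denotes one connected component of the type change curve of $X$, assumed big and non-reduced, and $N$ is a plumbing around it. By Theorem~\ref{correspondence} and Proposition~\ref{cap}, we can replace the neighbourhoods of any other components by symplectic caps with $b^+>0$. Call the result $X'$.

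Let $D_i^*$ be $D_i$ with its nodes removed. The small circle bundle over a loop $\gamma\subset D_i^*$ is a {\em rim torus\/} $T_\gamma$. Rim tori span the kernel of $\mathrm{H}_2(N\setminus D)\rightarrow\mathrm{H}_2(N)$, since $\mathrm{H}_3(N,N\setminus D)\cong\mathrm{H}^1(D)$ is spanned by the duals of such loops. There is a unique meromorphic one-form $\varrho_i$ on $D_i$, holomorphic on $D_i^*$ and with at most simple poles and real residues, such that
$$\int_{T_\gamma}\omega=2\pi\im\int_\gamma\varrho_i\qquad\mbox{for all }\gamma\subset D_i^*.$$
Small loops on the two branches at a node give the same torus with opposite orientations, so the two residues there are opposite. We call $\varrho=(\varrho_i)$ the {\em residue\/} of $\omega$. It vanishes if and only if $[\omega]$ extends over $D$.

\begin{lem}\label{taming}
There are an almost complex structure $J$ on $X'$ and a closed two-form $\sigma$ on $X'\setminus D$ with the following properties:
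\begin{enumerate}
\item near $D$, $J$ is the complex structure of $N$,
\item near $D$, $\sigma$ is the sum of a smooth form and the real part of a logarithmic $(2,0)$-form with Poincar\'e residue $\varrho$, and $\sigma$ is smooth if $\varrho=0$,
\item the $J$-invariant part of $\sigma$ extends to a Hermitian metric on $X'$.
\end{enumerate}
There is also a smooth closed two-form $\tau$ with $\tau(v,Jv)\geq 0$, whose class is a positive multiple of the dual of $Z$. The same statements hold after blowing $N$ up or down as in Section~4.1.
\end{lem}

\begin{prf}
Locally $\varrho$ is the Poincar\'e residue of a holomorphic logarithmic two-form. Patch these by a partition of unity to get $\zeta_1$. The local forms have holomorphic differences, so $d\zeta_1$ is smooth. Since $\mathrm{H}^3(N)=0$, adding a smooth form makes $\zeta_1$ closed. With the appropriate orientation convention for rim tori, its real part has the same periods on them as $\omega$. Hence $[\omega|_{N\setminus D}]$ is represented by a closed form $\zeta$ equal to $\re\zeta_1$ plus a smooth form.

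The bundle $\mathcal{O}(Z)$ has positive degree on every $D_i$, so it has a metric of positive curvature near $D$. Let $\varphi=-\log|s_Z|^2$, where $s_Z$ is its canonical section. Let $h$ be a convex function with $h=0$ on $(-\infty,0]$ and $h'=1$ on $[1,\infty)$. For large $r$, the form $\tau_r=dd^ch(\varphi-r)$ extends smoothly over $X'$. It is a semi-positive $(1,1)$-form supported in $\{\varphi\geq r\}$, and it is positive on $\{\varphi\geq r+1\}$, a set that includes $D$. Its class is a positive multiple of the dual of $Z$.

The form $\im\Omega+\tau_r$ is symplectic on $N\setminus D$, and the $(1,1)$-part of $\zeta$ is bounded. So for large $T$ the form $T(\im\Omega+\tau_r)+\zeta$ is symplectic, and its $(1,1)$-part is positive on $\{\varphi\geq r+1\}$. Extend it over $X'\setminus D$ by Lemma~\ref{glue}. Choose $J$ to be the complex structure of $N$ on $\{\varphi\geq r+1\}$ and to be tamed elsewhere.

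Finally, replace the term $T\im\Omega$ by $T\,d(\rho\im\Lambda)$, where $\rho=1$ on $\{\varphi\leq r+2\}$ and $\rho=0$ near $D$. Adding a large multiple of $\tau=\tau_{r+1}$ restores positivity, and gives $\sigma$. Blowing up and down does not change $(N\setminus D,\Omega,\Lambda)$, so the same proof applies afterwards.
\end{prf}

\begin{prp}\label{residue}
The residue $\varrho$ vanishes.
\end{prp}

\begin{prf}
Whether $[\omega]$ extends over $D$ is unaffected by blowing up and down, so we may apply Lemma~\ref{normal}. On a tree of spheres $\varrho$ is automatically zero. We may therefore assume that there is a tip $F$ of square zero, with neighbour $\Sigma$.

Take $J$ and $\sigma$ from Lemma~\ref{taming}, and let $\mathcal{M}$ be the connected component containing $F$ of the space of embedded $J$-spheres. Its members are disjoint and foliate an open set $R\subset X'$. Each meets $\Sigma$ transversely in one point, and this identifies $\mathcal{M}$ with an open subset of $\Sigma$. A member through a point of $\Sigma^*$ meets $D$ nowhere else, and a member through a node is a component of $D$.

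Consider a path in $\mathcal{M}\cap\Sigma^*$ from $C_0$ to $C_1$. Apply Stokes' theorem to $\sigma$ on the family of spheres, with a small tube around $\Sigma$ removed. This gives
\begin{equation}\label{area}
\mathrm{area}(C_1)-\mathrm{area}(C_0)=\pm2\pi\im\int_{C_0}^{C_1}\varrho_\Sigma.
\end{equation}

A sequence in $\mathcal{M}$ of bounded area has a subsequence converging to a connected curve in the class of $F$. If the limit is irreducible then it is simple, because $F\cdot\Sigma=1$. It is then embedded by adjunction, and so belongs to $\mathcal{M}$. Suppose that it is reducible. Every $J$-curve meets $F$ non-negatively, so each component $E$ satisfies $E\cdot F=0$. Thus $E\neq\Sigma$, and $E^2<0$ by connectedness. Such a curve is determined by its homology class. So for a given bound on the area, only finitely many curves $E$ arise.

Let $\Delta$ be a relatively compact disc in $\Sigma^*$ that meets $\mathcal{M}$. By (\ref{area}), the area is bounded on each connected component of $\mathcal{M}\cap\Delta$. The boundary points of this component in $\Delta$ lie on reducible limits, so there are finitely many of them. Hence $\Delta\setminus\mathcal{M}$ is finite. As $\Sigma^*$ is connected, $\Sigma^*\setminus\mathcal{M}$ is discrete, and every loop in $\Sigma^*$ can be moved into $\mathcal{M}$. By (\ref{area}), all periods of $\varrho_\Sigma$ are real. Therefore $\varrho_\Sigma=0$, and the area is constant on $\mathcal{M}$.

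It follows that only finitely many curves $E$ arise altogether. Let $\mathcal{E}$ be their union. The set $R$ is open and closed in the connected manifold $X'\setminus\mathcal{E}$, so $R=X'\setminus\mathcal{E}$. Every rim torus, on any component of $D$, can therefore be placed in $R\setminus D$. But $R\setminus D$ is a plane bundle over the open surface $\mathcal{M}\cap\Sigma^*$, so $\mathrm{H}_2(R\setminus D)=0$. Thus all rim tori are null-homologous in $X'\setminus D$, and $\varrho=0$.
\end{prf}

\begin{thm}\label{rigid}
Suppose that the type change curve of $X$ has a big non-reduced connected component $D$. Then it has no other component, and $X$ is diffeomorphic to a rational or ruled surface. Moreover, the graph of $D$ is the graph of an anticanonical divisor on a rational or ruled complex surface.
\end{thm}

\begin{prf}
By Proposition~\ref{residue} and Lemma~\ref{taming}, $\sigma+s\tau$ is a symplectic form on $X'$ taming $J$ for every $s\geq 0$. Since $c_1\cdot Z=D\cdot Z>0$, we have $c_1\cdot[\sigma+s\tau]>0$ for large $s$. So $X'$ is rational or ruled, and $b^+(X')=1$. As $Z^2>0$, there can be no cap disjoint from $N$ with $b^+>0$. Hence there were no other components, and $X'=X$.

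The last assertion is unaffected by blowing up and down, so we use Lemma~\ref{normal} again. The graph with three tails is obtained from three concurrent lines in $\mathbb{CP}^2$, by blowing up their common point and then general points on each line.

In the other case we use the proof of Proposition~\ref{residue}. Every component of $D$ except $\Sigma$ is a member of $\mathcal{M}$ or lies in a reducible limit. Two such limits that meet have the same components, and each meets $\Sigma$ once. Their components have negative square and $K\cdot F=-2$, so each limit contains a $(-1)$-sphere. Contract it in the intersection lattice and repeat. As for complex surfaces, this shows that each limit has the graph of a degenerate fibre of a ruling (see also Li and Zhang~\cite{lz15}).

By (\ref{adj}) at $F$, the multiplicity of $\Sigma$ is two. Let $x_j$ be its nodes. Take a geometrically ruled surface over $\Sigma$ with a section whose normal bundle is $K_\Sigma^{-1}(-\sum m_jx_j)$. Blow it up away from the section to reproduce the degenerate fibres. The result contains a divisor, which we also call $D$, with the given graph. Successively contract all $(-1)$-curves in fibres that are disjoint from $D$.

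Now $(K+D)\cdot E\geq 0$ for every component $E$ of a fibre: it is zero if $E\subset D$ or $E$ is a whole fibre, and otherwise either $E^2\leq-2$ or $E$ is a $(-1)$-curve meeting $D$. Since $(K+D)\cdot F=0$, all these numbers vanish. So $K+D$ is pulled back from $\Sigma$. Its restriction to the section is trivial by the choice of normal bundle, and hence $D$ is anticanonical.
\end{prf}

\begin{rmk}
If we had to blow up to achieve normal crossings, then the original manifold is also rational or ruled. Indeed, the exceptional curves lie in $D$, where $J$ is integrable, so they can be blown down symplectically.
\end{rmk}

\subsection{Classification}

Proposition~\ref{model}, Theorems~\ref{flexible} and~\ref{rigid}, and the example of Section~2 together prove our main result.

\begin{thm}\label{main}
Let $\Gamma_1,\ldots,\Gamma_r$ be connected weighted graphs, with $r\geq 1$. They are the graphs of the connected components of the type change curve of a closed connected generalized complex four-manifold, after resolution, if and only if they are anticanonical and one of the following holds:
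\begin{enumerate}
\item each $\Gamma_k$ is reduced or negative semi-definite,
\item $r=1$ and $\Gamma_1$ is the graph of an anticanonical divisor on a rational or ruled complex surface.
\end{enumerate}
In both cases there is an example with $H=0$. If the first condition fails, then every such four-manifold is diffeomorphic to a rational or ruled surface.
\end{thm}

\begin{exm}
A smooth curve $G$ of genus $g\geq 2$ occurs with multiplicity $m$ exactly when $(m-1)G^2=2-2g$. On a ruled surface such a curve is horizontal, so there only $m=2$ is possible.
\end{exm}

\begin{exm}
Let $D=F+2G$, where $F$ is a sphere meeting $G$ once, and $G$ has genus $g\geq 1$ and square $1-2g$. This graph is anticanonical for every value of $F^2$, so it always occurs on an open Poisson surface. It occurs on a closed generalized complex manifold if and only if $F^2\leq 0$. Indeed, for $F^2<0$ it is negative semi-definite, and for $F^2=0$ it consists of a fibre and a section of a ruled surface. For $F^2>0$, blowing up until $F^2=0$ would force $G$ into a fibre of a ruling.
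\end{exm}

\begin{exm}
A reduced smooth or nodal curve of arithmetic genus one occurs with any self-intersection. On the other hand, the resolution of a cusp contains a curve of multiplicity two. So a reduced cuspidal curve of positive square can only occur on a rational or ruled surface.
\end{exm}

Finally, we return to Bailey's local models. By the topological type of a germ we mean the graph of its embedded resolution, with multiplicities.

\begin{cor}
Let $f(z,w)$ be a non-zero holomorphic germ vanishing at the origin. Its topological type occurs in the type change curve of a closed four-manifold if and only if the Poincar\'e residue of $dz\wedge dw/f$ has at most a double pole on the normalization of each branch of multiplicity one.
\end{cor}

\begin{prf}
The order of the pole is the multiplicity of the curve that the branch meets in a resolution. So the condition is necessary by Lemma~\ref{tails}.

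Reduced smooth points and nodes occur, so consider any other germ satisfying the condition. Resolve it so that each branch meets only one exceptional curve. A branch of multiplicity one then meets a curve of multiplicity two, for otherwise (\ref{adj}) would make the resolution a reduced chain and the germ a node. Complete each such branch to a tail of very negative square.

By (\ref{adj}), an exceptional curve of odd multiplicity has an even number of neighbours of odd multiplicity. So the branches of odd multiplicity that meet a curve of odd multiplicity are even in number. Join them in pairs by new edges. For each branch of multiplicity $m\geq 2$, we can now choose an arbitrarily large genus $g$ such that $m-1$ divides $2-2g-\sum m_j$, where the sum is over its edges. Give the branch this genus, and take the quotient as its self-intersection.

The resulting graph is anticanonical and negative definite. Contract the exceptional curves in a plumbing, and apply the negative definite case of the proof of Theorem~\ref{flexible}, which does not use normal crossings.
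\end{prf}

In particular, the only reduced singularities that occur are nodes, cusps, tacnodes, and ordinary triple points, whereas every topological type with no branch of multiplicity one occurs.

\end{document}
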